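\documentclass[12pt]{amsart}
\usepackage{a4,amsmath,amssymb}
\usepackage{enumitem}
\setlist[enumerate]{label=\textup{(\alph*)},leftmargin=12mm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{exa}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vV}{\mathcal{V}}
\newcommand{\qQ}{\mathcal{Q}}
\newcommand{\pP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cube}{\mathrm{cube}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\leqsd}{\leq_{\textup{sd}}}

\begin{document}

\title[Subdirect products, cube terms and chain conditions]{Generating subdirect products: cube terms and chain conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mayr and Ru\v{s}kuc proved that a subdirect product in a congruence permutable variety is determined by its projections onto pairs of factors and its quotient by certain higher commutators. We extend their theorem to all varieties with a cube term, and show that this determination property characterises cube terms among congruence modular varieties. For congruence permutable varieties of finite type we prove that (virtual) surjectivity on pairs always preserves finite generation if and only if finitely generated (virtually) supernilpotent algebras have the ascending chain condition on congruences. We derive this chain condition from a hypothesis on abelian congruences alone. As a consequence we answer two questions of Mayr and Ru\v{s}kuc: for loops, surjectivity on pairs preserves finite generation for any number of factors, while virtual surjectivity fails to do so for three. Finally we extend their theorem on finite presentability of $K$-algebras to subdirect products of infinite co-rank.
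\end{abstract}

\maketitle

\section{Introduction}

A subalgebra $C$ of $A_1\times\dots\times A_n$ is a \emph{subdirect product}, written $C\leqsd A_1\times\dots\times A_n$, if it maps onto every factor. Finiteness properties of the factors need not pass to $C$, even for two free groups. Bridson, Howie, Miller and Short~\cite{BHMS} showed that for groups finite presentability does pass to $C$ when every projection of $C$ onto two factors has finite index.

Mayr and Ru\v{s}kuc~\cite{MR} studied this phenomenon for other algebraic structures. Their principal results for several factors are the following.
\begin{enumerate}[label=\textsf{(MR\arabic*)},leftmargin=16mm]
\item\label{MR1} In a congruence permutable variety, $C$ is determined by its projections onto pairs and its quotient by a product $\gamma$ of higher commutators. It is finitely generated if and only if these projections and $C/\gamma$ are \cite[Theorem 4.1]{MR}.
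\item\label{MR2} If in addition the finitely generated virtually supernilpotent algebras of class $n-2$ have only finitely generated congruences, then virtual surjectivity on pairs preserves finite generation \cite[Corollary 4.2]{MR}.
\item\label{MR3} For algebras over a commutative Noetherian ring $K$, if all projections onto pairs have finite co-rank, then $C$ is finitely generated (presented) if and only if all factors are \cite[Theorem 6.8]{MR}.
\end{enumerate}
They deduced that a subdirect product of three finitely generated loops is finitely generated if it is surjective on pairs. They left open whether this holds for more factors, and whether virtual surjectivity suffices \cite[end of Section 5]{MR}.

Related work treats Lie algebras~\cite{KM}, fiber products of two lattices~\cite{DMR}, and higher finiteness properties of groups, where Cohen and Shusterman~\cite{CS} have recently proved the Virtual Surjection Conjecture. For varieties with a cube term there is a structure theory of subalgebras of products, aimed mainly at finite algebras~\cite{BIM,KS,AMM,BMS}. We know of no earlier extension of \ref{MR1}--\ref{MR3} in the directions below, or of an answer to the two questions on loops.

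After the preliminaries in Section~\ref{sec:prelim}, we extend \ref{MR1} in Section~\ref{sec:cube} to every variety with a cube term (Theorem~\ref{thm:main}). This covers congruence permutable varieties, lattices and all varieties with a near unanimity term. Within congruence modular varieties the cube term is also necessary for the determination property (Theorem~\ref{thm:converse}). In Section~\ref{sec:chain} we turn \ref{MR2} into a necessary and sufficient condition (Theorem~\ref{thm:iff}). Section~\ref{sec:super} contains our longest argument, which reduces the verification of that condition from supernilpotent to abelian congruences (Theorem~\ref{thm:noeth}). In Section~\ref{sec:loops} we answer the first question on loops affirmatively and the second negatively. In Section~\ref{sec:K} we extend both halves of \ref{MR3} beyond finite co-rank (Theorem~\ref{thm:K}).

\section{Preliminaries}\label{sec:prelim}

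\subsection{Algebras}
Write $[n]:=\{1,\dots,n\}$. We call an algebra \emph{Noetherian} if its congruences satisfy the ascending chain condition, that is, are all finitely generated. If $A$ is finitely generated and $A/\theta$ is finitely presented, then $\theta$ is finitely generated.

Let $d\geq2$, and let $F$ be free over $x,y$ in a variety $\vV$. Then $\vV$ has a \emph{$d$-cube term} if $(x,\dots,x)$ lies in the subalgebra of $F^d$ generated by the other tuples in $\{x,y\}^d$. For $d=2$ this is congruence permutability, and a $d$-ary near unanimity term is a $d$-cube term. By \cite{BIM} and \cite[Theorem 3.5]{KS}, a variety with a $d$-cube term is congruence modular and has a $(d+3)$-ary \emph{parallelogram term} $P$, satisfying
\begin{equation}\label{eq:par}
\begin{aligned}
P(x,x,y;\,y,\dots,y,z,y,\dots,y)&=y,\\
P(y,x,x;\,y,\dots,y,z)&=y.
\end{aligned}
\end{equation}
In the first line $z$ may occupy any of the first $d-1$ of the $d$ places after the semicolon.

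\subsection{Subdirect products}
Let $C\leqsd A_1\times\dots\times A_n$. For $I\subseteq[n]$ let $\pi_I$ be the projection onto the factors indexed by $I$. For $j\notin I$ let $\lambda_{I,j}=\lambda_{I,j}(C)$ be the transitive closure of
\[ \{(a_j,b_j) : a,b\in C,\ \pi_I(a)=\pi_I(b)\}. \]
This is the congruence $\pi_j(\ker\pi_I\vee\ker\pi_j)$ of $A_j$, and it depends only on $\pi_{I\cup\{j\}}(C)$. The congruences $\lambda_{ij}:=\lambda_{\{i\},j}$ are the \emph{factor kernels}, and the algebras $A_j/\lambda_{ij}$ are the \emph{pair quotients} of $C$. We say that $C$ is \emph{surjective on pairs} if $\pi_{ij}(C)=A_i\times A_j$ for all $i\neq j$, and \emph{virtually surjective on pairs} if all pair quotients are finite.

\begin{lem}[{\cite[Proposition 3.3]{MR}}]\label{lem:two}
In a congruence permutable variety, a subdirect product of two finitely generated algebras is finitely generated if one of its factor kernels is a finitely generated congruence.
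\end{lem}

\subsection{Commutators}
Let $A$ belong to a congruence modular variety. An \emph{$r$-cube} is an element $x=(x_v)$ of $A^{\{0,1\}^r}$, and its \emph{top} entry is $x_\one$, where $\one=(1,\dots,1)$. The cube $\cube_i(a,b)$ has entry $a$ where $v_i=0$ and entry $b$ where $v_i=1$. For congruences $\alpha_1,\dots,\alpha_r$ let $M(\alpha_1,\dots,\alpha_r)$ be the algebra generated by all $\cube_i(a,b)$ with $(a,b)\in\alpha_i$.

The \emph{commutator} $[\alpha_1,\dots,\alpha_r]$ is the least congruence $\gamma$ with the following \emph{term condition}: if $x\in M(\alpha_1,\dots,\alpha_r)$ and $x_{v0}\equiv_\gamma x_{v1}$ for all $v\in\{0,1\}^{r-1}\setminus\{\one\}$, then this also holds for $v=\one$. In particular,
\begin{equation}\label{eq:top}
\text{if } x_v=a \text{ for all } v\neq\one, \text{ then } x_\one\equiv a \bmod [\alpha_1,\dots,\alpha_r].
\end{equation}
Let $\alpha^{[r]}$ be the $r$-ary commutator of $\alpha$ with itself, so $\alpha^{[1]}=\alpha$. Then $\alpha$ is \emph{supernilpotent} if $\alpha^{[c+1]}=0$ for some $c\geq1$, and \emph{abelian} if $\alpha^{[2]}=0$. We use three properties.
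\begin{enumerate}[label=\textsf{(C\arabic*)}]
\item\label{C1} Commutators are monotone, symmetric and below the meet of their arguments, and $\alpha^{[r+1]}\leq\alpha^{[r]}$.
\item\label{C2} For a surjective homomorphism $f$ we have $f([\alpha_1,\dots,\alpha_r])=[f(\alpha_1),\dots,f(\alpha_r)]$, where $f(\alpha)$ abbreviates $f(\alpha\vee\ker f)$.
\item\label{C3} $[\alpha^{[r]},\alpha]\leq\alpha^{[r+1]}$.
\end{enumerate}
For the first two see \cite{Mo1}. For the third see \cite{AM} in the permutable case and \cite{Mo2} in general.

A congruence modular variety has a \emph{difference term} $p$: it satisfies $p(x,x,y)=y$, and $p(a,b,b)\equiv a \bmod[\theta,\theta]$ whenever $(a,b)\in\theta$. Each class $e/\beta$ of an abelian congruence is an abelian group with zero $e$ in which $p(x,y,z)=x-y+z$. Up to isomorphism this group depends neither on $e$ nor on $p$; see \cite[Chapter 5]{FM}.

\section{Multiple factors in varieties with a cube term}\label{sec:cube}

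In the absence of permutability, a subdirect product need not be a union of classes of its factor kernels. The following lemma is a substitute. Its proof adapts the treatment of critical relations by Kearnes and Szendrei~\cite{KS}. Compare also \cite[Lemma 4.1]{AMM} and \cite[Theorem 5.3]{BMS}.

\begin{lem}\label{lem:key}
Let $D\leqsd A_1\times\dots\times A_n$ in a variety with a $d$-cube term, and put $\theta_j:=\lambda_{[n]\setminus\{j\},j}(D)$. Let $a\in A_1\times\dots\times A_n$ satisfy $\pi_I(a)\in\pi_I(D)$ whenever $|I|<d$. If some $b\in D$ has $(a_j,b_j)\in\theta_j$ for all $j$, then $a\in D$.
\end{lem}

\begin{proof}
We use induction on $n$, the case $n<d$ being trivial. Let $n\geq d$. Omitting a coordinate can only enlarge the remaining $\theta_j$. So by induction, for each $i$ some $a^{(i)}\in D$ agrees with $a$ outside coordinate $i$.

Suppose $a\notin D$. By Zorn's Lemma there is a subalgebra $E\geq D$ of the product that is maximal subject to $a\notin E$. Writing tuples with their $n$-th entry separated, we claim that
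\begin{equation}\label{eq:rect}
(u,r),\,(u,s),\,(v,r)\in E\ \Longrightarrow\ (v,s)\in E.
\end{equation}
If not, maximality gives a term $t$ and $e_1,\dots,e_\ell\in E$ with $a=t((v,s),e_1,\dots,e_\ell)$. The map $x\mapsto t(x,e_1,\dots,e_\ell)$ preserves $E$ and acts coordinatewise. Write $a=(a',a_n)$. The images of $(u,s),(u,r),(v,r)$ are then elements of $E$ of the form $(u',a_n),(u',r'),(a',r')$. Using the first line of \eqref{eq:par} in the coordinates below $n$, and the second in coordinate $n$, we obtain
\[ a=P\bigl((u',a_n),(u',r'),(a',r');\,a^{(1)},\dots,a^{(d-1)},a^{(n)}\bigr)\in E. \]
This contradiction proves \eqref{eq:rect}.

It follows that $E$ is closed under changing the $n$-th entry within its $\theta_n$-class. By symmetry the same holds in every coordinate. Now $b\in E$ gives $a\in E$, a contradiction.
\end{proof}

Fix $k\geq2$. For $C\leqsd A_1\times\dots\times A_n$ with $n\geq2$ define
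\[ \gamma_j:=\bigvee\,[\lambda_{I_1,j},\dots,\lambda_{I_r,j}],\qquad \gamma:=\gamma_1\times\dots\times\gamma_n, \]
where the join runs over all partitions $\{I_1,\dots,I_r\}$ of $[n]\setminus\{j\}$ into blocks of size less than $k$. These congruences depend only on the \emph{$k$-projections} of $C$, by which we mean the algebras $\pi_I(C)$ with $|I|\leq k$. We write $C/\gamma$ for the image of $C$ in $\prod_j A_j/\gamma_j$.

\begin{thm}\label{thm:main}
Let $C\leqsd A_1\times\dots\times A_n$ in a variety with a $d$-cube term, where $n\geq 2$, and let $k\geq\max(2,d-1)$.
\begin{enumerate}
\item\label{it:a} A tuple $a$ lies in $C$ if and only if $a/\gamma\in C/\gamma$ and $\pi_I(a)\in\pi_I(C)$ whenever $|I|<d$.
\item\label{it:b} If $D\leq A_1\times\dots\times A_n$ has the same $k$-projections as $C$, and $C/\gamma\subseteq D/\gamma$, then $C\leq D$.
\item\label{it:c} $C$ is finitely generated if and only if $C/\gamma$ and all $k$-projections of $C$ are.
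\item\label{it:d} If $\pi_{[n-1]}(C)$ and all $k$-projections of $C$ are finitely generated, and $\lambda_{[n-1],n}/\gamma_n$ is a finitely generated congruence of $A_n/\gamma_n$, then $C$ is finitely generated.
\end{enumerate}
\end{thm}

\begin{proof}
For a partition as above, \ref{C1} gives $[\ker\pi_{I_1},\dots,\ker\pi_{I_r}]\leq\ker\pi_{[n]\setminus\{j\}}$ in $C$. Applying $\pi_j$ and \ref{C2} yields
\begin{equation}\label{eq:gamma}
\gamma_j\leq\lambda_{[n]\setminus\{j\},j}.
\end{equation}
So \ref{it:a} follows from Lemma~\ref{lem:key}.

In \ref{it:b} the algebra $D$ is subdirect and has the same $\gamma$ as $C$. Since $d-1\leq k$, every element of $C$ lies in $D$ by \ref{it:a} applied to $D$.

For the nontrivial direction of \ref{it:c}, choose a finite $X\subseteq C$ whose images generate $C/\gamma$ and all $k$-projections. Then $\langle X\rangle=C$ by \ref{it:b}.

For \ref{it:d}, choose finitely many pairs in $C$, each agreeing in the first $n-1$ coordinates, whose last coordinates generate $\lambda_{[n-1],n}$ modulo $\gamma_n$. Let $D\leq C$ be a finitely generated subalgebra that contains the members of these pairs and has the same $k$-projections and the same projection onto $[n-1]$ as $C$. By \eqref{eq:gamma} for $D$ we have $\lambda_{[n-1],n}(D)=\lambda_{[n-1],n}(C)$. Given $a\in C$, pick $b\in D$ that agrees with $a$ on $[n-1]$. Then $(a_n,b_n)\in\lambda_{[n-1],n}(D)$, so $a\in D$ by Lemma~\ref{lem:key}.
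\end{proof}

For $d=k=2$, items \ref{it:a}--\ref{it:c} are exactly \cite[Theorem 4.1]{MR}. In the presence of a near unanimity term, congruence lattices are distributive and commutators are meets. Then $\lambda_{[n-1],n}=\gamma_n$, and \ref{it:d} shows inductively that only the $k$-projections matter, in agreement with the Baker--Pixley Theorem~\cite{BP}.

Next we show that the cube term is needed.

\begin{thm}\label{thm:converse}
Let $\vV$ be congruence modular and $k\geq2$. Then Theorem~\ref{thm:main}\ref{it:b} holds for all subdirect products in $\vV$ if and only if $\vV$ has a $(k+1)$-cube term.
\end{thm}

\begin{proof}
One direction has just been proved. For the other let $n=k+1$, let $F$ be free over $x,y$, and put $\bar x:=(x,\dots,x)$. Let $C$ and $D$ be the subalgebras of $F^n$ generated by $\{x,y\}^n$ and by $\{x,y\}^n\setminus\{\bar x\}$. They have the same $k$-projections.

Every $\lambda_{I,j}(C)$ contains the congruence $\theta$ generated by $(x,y)$. A partition into blocks of sizes $1$ and $k-1$ thus shows that $\gamma_j\geq[\theta,\theta]$. For a difference term $p$ the tuple
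\[ p\bigl((x,y,x,\dots,x),(y,y,x,\dots,x),(y,x,x,\dots,x)\bigr)=\bigl(p(x,y,y),x,\dots,x\bigr) \]
lies in $D$ and is $\gamma$-related to $\bar x$. Hence $C/\gamma\subseteq D/\gamma$, and \ref{it:b} yields $\bar x\in D$.
\end{proof}

The bound $k\geq d-1$ is sharp in \ref{it:c} as well.

\begin{exa}
Let $k\geq2$, and let $A_1,\dots,A_{k+1}$ have universe $\Z$ and the following operations. The $(k+2)$-ary operation $t$ returns its second smallest argument, counting multiplicities. For $i\neq j$ the unary operation $s_{ij}$ adds $1$ in $A_i$, subtracts $1$ in $A_j$, and is the identity elsewhere.

Let $C$ be the full direct product. As $t$ is a near unanimity operation, we may take $d=k+2$, and $C/\gamma$ is trivial. Each $k$-projection is generated by any one of its elements.

However, $C$ is the union of the strictly increasing sets $C_r:=\{a:\sum_i a_i\leq r\}$, and these are subalgebras. Indeed, given $k+2$ tuples, mark for each of the $k+1$ coordinates one tuple that is minimal there. An unmarked tuple then dominates the value of $t$ in every coordinate. So $C$ is not finitely generated.
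\end{exa}

\section{An exact criterion for finite generation}\label{sec:chain}

Call a nonempty class $\qQ$ of finitely presented algebras in $\vV$ \emph{admissible} if it is closed under homomorphic images and subdirect products of two factors. Its members are then Noetherian. In a variety of finite type, the trivial algebras and the finite algebras form admissible classes. For $c\geq1$ consider the condition
\begin{enumerate}[label={$\mathsf N(c,\qQ)$:},leftmargin=22mm]
\item every finitely generated $A\in\vV$ that has a congruence $\alpha$ with $A/\alpha\in\qQ$ and $\alpha^{[c+1]}=0$ is Noetherian.
\end{enumerate}

\begin{prop}\label{prop:suff}
Let $\vV$ have a $d$-cube term and satisfy $\mathsf N(n-2,\qQ)$, where $n\geq3$ and $\qQ$ is admissible. Let $k\geq\max(2,d-1)$, and let $C\leqsd A_1\times\dots\times A_n$ in $\vV$ have finitely generated $k$-projections. Then each of the following implies that $C$ is finitely generated:
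\begin{enumerate}
\item $\pi_{[n-1]}(C)$ is finitely generated and $A_n/\lambda_{in}\in\qQ$ for all $i<n$;
\item all pair quotients of $C$ lie in $\qQ$.
\end{enumerate}
\end{prop}

\begin{proof}
For (a) put $\alpha:=\bigwedge_{i<n}\lambda_{in}$. Then $A_n/\alpha\in\qQ$ and $\alpha^{[n-1]}\leq\gamma_n$. So $A_n/\gamma_n$ is Noetherian, and Theorem~\ref{thm:main}\ref{it:d} applies. Item (b) follows by induction on $n$.
\end{proof}

In congruence permutable varieties the chain condition is necessary too, and the class $n-2$ is exactly right. The construction in the proof generalises an example with eight groups from \cite[Example 5.6]{MR}.

\begin{thm}\label{thm:iff}
Let $\vV$ be congruence permutable and $\qQ$ admissible. For each $n\geq3$ the following are equivalent:
\begin{enumerate}
\item $\vV$ satisfies $\mathsf N(n-2,\qQ)$;
\item $C\leqsd A_1\times\dots\times A_n$ in $\vV$ is finitely generated whenever $\pi_{[n-1]}(C)$ and $A_n$ are finitely generated and $A_n/\lambda_{in}\in\qQ$ for all $i<n$.
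\end{enumerate}
Moreover, $\mathsf N(c,\qQ)$ holds for all $c$ if and only if every subdirect product of finitely many finitely generated algebras in $\vV$ with pair quotients in $\qQ$ is finitely generated.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:two}, a subdirect product of two finitely generated algebras with pair quotient in $\qQ$ is finitely generated. So Proposition~\ref{prop:suff} with $k=2$ gives (a)$\Rightarrow$(b) and the forward direction of the last assertion.

Now suppose that $\mathsf N(c,\qQ)$ fails for $A$ and $\alpha$, and put $r:=c+1$. Take a strictly ascending chain of congruences of $A$. Its joins with $\alpha$ stabilise, since $A/\alpha$ is Noetherian. By modularity its meets with $\alpha$ do not. So there is a chain $\theta_1<\theta_2<\cdots$ below $\alpha$.

Let $M:=M(\alpha,\dots,\alpha)$ with $r$ arguments. Since $A/\alpha$ is finitely presented, $\alpha$ is a finitely generated subalgebra of $A^2$ by Lemma~\ref{lem:two}. Hence $M$, which is generated by $r$ copies of $\alpha$, is finitely generated.

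Let $C_s$ be the algebra of cubes that arise from members of $M$ by changing the top entry within its $\theta_s$-class. Consider the cube with top entry $b$ and all other entries $a$. By \eqref{eq:top} and $\alpha^{[r]}=0$, it lies in $C_s$ if and only if $(a,b)\in\theta_s$. Thus $C_1<C_2<\cdots$, and $C:=\bigcup_s C_s$ is not finitely generated.

The entries of any cube in $C$ lie in one $\alpha$-class, and any two vertices differ in some coordinate. So $C\leqsd A^{2^r}$ projects onto $\alpha$ at every pair of vertices, and all its pair quotients are $A/\alpha$. This proves the last assertion.

Finally let $B_i$ be the projection of $C$ onto the face $v_i=0$. These faces cover all vertices except $\one$, so we may view $C$ as a subdirect product of $B_1,\dots,B_r,A$, with $c+2$ factors. Its projection onto the first $r$ factors is an image of $M$, hence finitely generated. For $(a,b)\in\alpha$ the cubes $\cube_i(a,a)$ and $\cube_i(a,b)$ agree on the $i$-th face, so $\lambda_{i,r+1}\geq\alpha$. Hence (b) fails for $n=c+2$.
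\end{proof}

\section{Supernilpotent congruences}\label{sec:super}

Condition $\mathsf N(c,\qQ)$ involves higher commutators, for which few varieties offer a usable description. The following theorem gives a sufficient condition that involves only abelian congruences.

\begin{thm}\label{thm:noeth}
Let $\vV$ be a congruence modular variety of finite type, and let $Q\in\vV$ be finite. Assume
\begin{enumerate}[label={$(\mathsf A_Q)$},leftmargin=14mm]
\item if $B\in\vV$ is finitely generated and $\beta$ is an abelian congruence with $B/\beta\cong Q$, then the $\beta$-classes are finitely generated groups.
\end{enumerate}
Let $A\in\vV$ be finitely generated, with a supernilpotent congruence $\alpha$ such that $A/\alpha\cong Q$. Then all subalgebras of finite powers of $A$ are finitely generated. In particular, $A$ is Noetherian.
\end{thm}

Fix such $A$ and $\alpha$, with $\alpha^{[c+1]}=0$. Starting from a difference term $p_1:=p$, put
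\[ p_{i+1}(x,y,z):=p\bigl(x,p_i(x,y,y),p_i(x,y,z)\bigr). \]
Each $p_i$ is a difference term. By induction and \ref{C3}, $p_i(a,b,b)\equiv a\bmod\alpha^{[i+1]}$ for $(a,b)\in\alpha$. So $m:=p_c$ is a Mal'cev operation on every $\alpha$-class. Congruences are applied to tuples coordinatewise.

The first lemma is standard (cf.\ \cite[Proposition 5.7]{FM}). It also applies in every quotient of $A$.

\begin{lem}\label{lem:central}
Let $\zeta\leq\alpha$ with $[\zeta,\alpha]=0$, and let $x\equiv_\zeta y\equiv_\alpha z$ be tuples. For every polynomial operation $t$,
\[ t(m(x,y,z))=m(t(x),t(y),t(z)),\qquad m(m(x,y,z),z,y)=x. \]
\end{lem}

\begin{proof}
Put $r(u,w):=m\bigl(t(m(u,y,w)),\,m(t(u),t(y),t(w)),\,t(y)\bigr)$ and $e:=t(y)$. Then $r(y,y)=r(x,y)=r(y,z)=e$, so $r(x,z)=e$ by the term condition. Thus the two sides $g,h$ of the first equation satisfy $m(g,h,e)=m(h,h,e)$, where $g\equiv_\zeta h\equiv_\alpha e$. The term condition lets us replace $e$ by $h$, which gives $g=h$. For the second equation, apply the first with $t=m$ to the triples $(x,y,z)$, $(y,y,z)$, $(y,y,y)$.
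\end{proof}

A \emph{block} is a nonempty subset $L$ of a finite power of $A$ that is closed under $m$ and whose elements are pairwise $\alpha$-related. Given $o\in L$, write $x+y:=m(x,o,y)$. This operation has identity $o$ but need not be associative. The congruences $\alpha^{[i]}/\alpha^{[i+1]}$ are abelian by \ref{C3}, and we call their classes the \emph{$i$-th layers}.

\begin{lem}\label{lem:gen}
Assume that the $i$-th layers are finitely generated groups for all $i<j$. Then every block $L$, with any $o\in L$, has a finite subset $X$ such that each element of $L$ is $\alpha^{[j]}$-related to an iterated sum of elements of $X$.
\end{lem}

\begin{proof}
For $j=1$ take $X=\{o\}$. Suppose $X$ works for some $i<j$. The elements of $L$ that are $\alpha^{[i]}$-related to $o$ form, modulo $\alpha^{[i+1]}$, a subgroup of a finite product of $i$-th layers. Choose a finite $Y\subseteq L$ whose image generates this subgroup as a semigroup.

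Let $x\in L$, and let $y$ be a sum of elements of $X$ that is $\alpha^{[i]}$-related to $x$. Then $m(x,y,o)$ is $\alpha^{[i+1]}$-related to a sum $z$ of elements of $Y$. Lemma~\ref{lem:central} in $A/\alpha^{[i+1]}$ gives $z+y\equiv m(m(x,y,o),o,y)\equiv x$. So $X\cup Y$ works for $i+1$.
\end{proof}

The next lemma is the main step. It uses Opr\v{s}al's terms for completing cubes~\cite{Op}. It also uses iterated deviations from additivity, as in Mostovoy's proof that the commutator-associator filtration of a finitely generated loop has finitely generated factors \cite[Theorem 2]{Mos}.

\begin{lem}\label{lem:zeta}
Let $c\geq2$, and assume that the $i$-th layers are finitely generated groups for all $i<c$. Then $\zeta:=\alpha^{[c]}$ is a finitely generated congruence.
\end{lem}

\begin{proof}
Note that $[\zeta,\alpha]=0$. Let $M:=M(\alpha,\dots,\alpha)$ with $c$ arguments. The entries of any member of $M$ lie in one $\alpha$-class.

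\emph{Step 1: completing cubes.} For an $(r+1)$-cube $x$ let $x',x''$ be its faces with last coordinate $0$ and $1$. Define
\[ q_1(x_0,x_1):=x_0,\qquad q_{r+1}(x):=m\bigl(x'_\one,q_r(x'),q_r(x'')\bigr),\qquad q:=q_c. \]
The term $q_r$ does not involve the top entry. By induction, $q_r(x)=x_\one$ whenever the entries of $x$ lie in one $\alpha$-class and $x$ is independent of some coordinate. We claim that $\zeta$ is the least congruence $\sigma$ such that
\begin{equation}\label{eq:q}
q(x)\equiv_\sigma x_\one\quad\text{for all }x\in M.
\end{equation}

Let $x\in M$. For each vertex $u$ the cube $x^u\colon v\mapsto x_{u\wedge v}$ lies in $M$, because $x\mapsto x^u$ is a homomorphism that sends generators of $M$ to generators. Apply $q$ to the family $(x^u)_u$ to obtain $y\in M$. For $v\neq\one$ the cube $u\mapsto x_{u\wedge v}$ is independent of some coordinate, so $y_v=x_v$. Also $y_\one=q(x)$. Applying $m$ to $y$, $x$ and the constant cube $x_\one$ gives a member of $M$ with top entry $q(x)$ and all other entries $x_\one$. So $\zeta$ satisfies \eqref{eq:q} by \eqref{eq:top}.

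Conversely let $\sigma$ satisfy \eqref{eq:q}, and let the faces $x',x''$ of $x\in M$ be $\sigma$-related outside their top entries. Then $q_{c-1}(x')\equiv_\sigma q_{c-1}(x'')$, so $x''_\one\equiv_\sigma q(x)\equiv_\sigma x'_\one$. Thus $\sigma$ satisfies the term condition, and $\zeta\leq\sigma$.

\emph{Step 2: the defect of a basic operation.} Let $f$ be a basic operation of arity $s\geq1$, and take $e_1,\dots,e_s$ from a fixed transversal for $\alpha$. Let $L$ be the block of all $x=(x^1,\dots,x^s)\in M^s$ such that the entries of $x^i$ lie in $e_i/\alpha$. Let $o\in L$ consist of the constant cubes $e_1,\dots,e_s$. Put $e:=f(e_1,\dots,e_s)$ and
\begin{gather*}
g(x):=f\bigl(q(x^1),\dots,q(x^s)\bigr),\qquad h(x):=q\bigl(f(x^1,\dots,x^s)\bigr),\\
\delta(x):=m\bigl(g(x),h(x),e\bigr).
\end{gather*}
By Step 1 we have $g(x)\equiv_\zeta h(x)$ for $x\in L$. So $\delta$ maps $L$ into the abelian group $Z:=e/\zeta$, whose zero is $e$.

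Let $z\in L$ be $\zeta$-related to $o$. By Lemma~\ref{lem:central}, $f$ commutes with $m$ on $\zeta$-classes. Since $q$ is built from $m$, we get $g(z)=h(z)$ and $\delta(z)=e$. Now let $x,y\in L$ be $\zeta$-related and put $z:=m(y,x,o)$. By the same lemma $y=m(z,o,x)$ and
\[ \delta(y)=m\bigl(\delta(z),\delta(o),\delta(x)\bigr)=\delta(x). \]

\emph{Step 3: $\delta(L)$ lies in a finitely generated subgroup of $Z$.} Let $\pP_j$ be the set of maps $\varphi\colon L^j\to Z$ with three properties:
\begin{itemize}
\item $\varphi$ is the restriction of a polynomial operation of $A$;
\item $\varphi$ takes equal values at $\zeta$-related arguments;
\item $\varphi$ takes the value $e$ whenever one of its $j$ arguments is $o$.
\end{itemize}
By Step 2, $\delta\in\pP_1$. We show by downward induction on $j$ that the values of each $\varphi\in\pP_j$ lie in a finitely generated subgroup.

Let $j>c$ and $x_1,\dots,x_j\in L$. Evaluating $\varphi$ on $\{o,x_1\}\times\dots\times\{o,x_j\}$ gives a $j$-cube in $M(\alpha,\dots,\alpha)$ whose entries below the top are all $e$. Since $\alpha^{[j]}=0$, \eqref{eq:top} yields $\varphi(x_1,\dots,x_j)=e$.

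Now let $j\leq c$. For $i\leq j$ define the deviation in the $i$-th argument by
\[ \varphi_i(\dots,x,y,\dots):=\varphi(\dots,x+y,\dots)-\varphi(\dots,x,\dots)-\varphi(\dots,y,\dots), \]
with subtraction in $Z$. Then $\varphi_i\in\pP_{j+1}$. By Lemma~\ref{lem:gen} choose a finite $X\subseteq L$ whose iterated sums represent all of $L$ modulo $\zeta$. By induction, some finitely generated $N\leq Z$ contains $\varphi(X^j)$ and all values of $\varphi_1,\dots,\varphi_j$. Modulo $N$ the map $\varphi$ is additive in each argument and vanishes on $X^j$. So $\varphi(L^j)\subseteq N$.

\emph{Step 4: conclusion.} There are only finitely many choices of $f,e_1,\dots,e_s$. By Step 3 there is therefore a finitely generated congruence $\sigma\leq\zeta$ such that $\delta(x)\equiv_\sigma e$ for all these choices and all $x\in L$. Lemma~\ref{lem:central} gives
\[ g(x)=m\bigl(\delta(x),e,h(x)\bigr)\equiv_\sigma h(x). \]
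So $\{x\in M: q(x)\equiv_\sigma x_\one\}$ is a subalgebra. As $c\geq2$, each generator of $M$ is independent of some coordinate and belongs to this subalgebra. Hence $\sigma$ satisfies \eqref{eq:q}, and $\sigma=\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noeth}]
We show by induction on $c$ that all layers are finitely generated groups. For $c=1$ this is $(\mathsf A_Q)$. Let $c\geq2$ and $\zeta:=\alpha^{[c]}$. The induction hypothesis for $A/\zeta$ covers the $i$-th layers for $i<c$. So $\zeta$ is a finitely generated congruence by Lemma~\ref{lem:zeta}.

Since $m$ is Mal'cev on $\alpha$-classes, every reflexive subalgebra of $A^2$ inside $\alpha$ is a congruence. As $A$ is finitely generated, it follows that $\zeta$ is finitely generated as a subalgebra of $A^2$. Following \cite{FM}, define a relation $\Delta$ on this algebra by
\[ (a,b)\mathrel\Delta(a',b')\iff a\equiv_\alpha a'\ \text{ and }\ b'=m(b,a,a'). \]
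It is reflexive, it is compatible by Lemma~\ref{lem:central}, and it relates only $\alpha$-related pairs. So it is a congruence.

Let $B:=\zeta/\Delta$, and let $\beta$ be the kernel of $B\to A/\alpha$, $(a,b)/\Delta\mapsto a/\alpha$. For $e\in A$ the map $w\mapsto(e,w)/\Delta$ is a bijection from $e/\zeta$ onto a $\beta$-class, and it preserves $m$. In particular $\beta$ is the image of the kernel $\eta$ of the first projection $\zeta\to A$.

By \ref{C1} and \ref{C2}, the commutator $[\eta,\eta]$ lies in $\eta$ and maps to $[\zeta,\zeta]=0$ under the second projection. So $\eta$ is abelian, and hence so is $\beta$. Now $(\mathsf A_Q)$ for $B$ shows that $e/\zeta$ is a finitely generated group. This completes the induction.

Finally, a subalgebra of a finite power of $A$ is a finite union of blocks. Each block is finitely generated under $m$ by Lemma~\ref{lem:gen} with $j=c+1$.
\end{proof}

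Together with Proposition~\ref{prop:suff} and Lemma~\ref{lem:two} this gives the following.

\begin{cor}\label{cor:ab}
Let $\vV$ be a variety of finite type with a $d$-cube term, and let $k\geq\max(2,d-1)$. Let $C\leqsd A_1\times\dots\times A_n$ in $\vV$, and assume one of the following:
\begin{enumerate}
\item $C$ is surjective on pairs, and every finitely generated abelian algebra in $\vV$ is finitely generated as a group;
\item $C$ is virtually surjective on pairs, and $(\mathsf A_Q)$ holds for all finite $Q\in\vV$.
\end{enumerate}
Then $C$ is finitely generated if and only if its $k$-projections are. If $\vV$ is congruence permutable, this happens if and only if $A_1,\dots,A_n$ are finitely generated.
\end{cor}

In (a) it would not suffice for the finitely generated abelian algebras to be Noetherian.

\begin{exa}
Consider rings, not necessarily with $1$, with an extra additive unary operation $t$, and let $\qQ$ be the class of trivial algebras. The abelian algebras are $\Z[t]$-modules with zero multiplication, so $\mathsf N(1,\qQ)$ holds. Define $A:=\Z[x]\oplus\Z[y,z]$ with
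\[ t(f,g):=(xf,0),\qquad (f,g)(f',g'):=(0,f(y)f'(z)). \]
It is generated by $(1,0)$. For a cube in $M(1,1,1)$, the first component is a polynomial of degree at most $1$ in the vertex, and the second has degree at most $2$. So the alternating sum of the entries is zero, whence $[1,1,1]=0$. Every subgroup of $0\oplus\Z[y,z]$ is a $t$-invariant ideal, so $\mathsf N(2,\qQ)$ fails. By Theorem~\ref{thm:iff} and its proof, surjectivity on pairs preserves finite generation here for three factors but not for eight.
\end{exa}

\section{Groups and loops}\label{sec:loops}

Virtually polycyclic groups form an admissible class $\qQ$. Hall proved that a finitely generated extension of an abelian group by such a group has the maximal condition on normal subgroups \cite[Theorem 3]{Ha}. This is $\mathsf N(1,\qQ)$. So Theorem~\ref{thm:iff} improves \cite[Theorem 5.2]{MR} from virtually nilpotent to virtually polycyclic quotients.

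\begin{cor}
A subdirect product of three finitely generated groups with virtually polycyclic pair quotients is finitely generated.
\end{cor}

We now answer the two questions on loops.

\begin{thm}\label{thm:loops}
\leavevmode
\begin{enumerate}
\item Every subdirect product of finitely many finitely generated loops that is surjective on pairs is finitely generated.
\item There is a $2$-generated loop $A$ such that for every $n\geq3$ some $C\leqsd A^n$ has all pair quotients of order $2$ and is not finitely generated.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Abelian loops are abelian groups \cite[Proposition 5.1]{SV}, so Corollary~\ref{cor:ab}(a) applies.

(b) Let $G$ be the free group over $s,t$. On $A:=\Z[G]\times\Z_2$ define
\[ (u,i)(v,j):=\begin{cases}(su+tv,0)&\text{if }i=j=1,\\ (u+v,i+j)&\text{otherwise.}\end{cases} \]
This is a loop with identity $(0,0)$. For fixed second components, multiplication and both divisions are linear in $u,v$, with left coefficients in $\pm G$.

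Let $H$ be the subloop generated by $(1,0)$ and $(0,1)$. Then $H_0:=\{u:(u,0)\in H\}$ is an additive group containing $1$. We have
\[ (u,0)(0,1)=(u,1),\quad (u,1)(0,1)=(su,0),\quad (0,1)(u,1)=(tu,0). \]
So $H_0$ is invariant under $s^{\pm1},t^{\pm1}$, and $H=A$.

For each left ideal $N$ of $\Z[G]$ the set
\[ C_N:=\bigl\{((u_1,i),\dots,(u_n,i)) : i\in\Z_2,\ u_1+\dots+u_n\in N\bigr\} \]
is a subloop of $A^n$. Since $n\geq3$, its projection onto any two factors is the kernel of $A\to\Z_2$.

Choose a strictly ascending chain of subgroups $G_1<G_2<\cdots$ in $G$. The kernels $N_r$ of $\Z[G]\to\Z[G/G_r]$ form a strictly ascending chain of left ideals. Hence $C:=\bigcup_r C_{N_r}$ is not finitely generated.
\end{proof}

\section{$K$-algebras}\label{sec:K}

Let $K$ be a commutative Noetherian ring with $1$. Our $K$-algebras are associative but need not have an identity, and $A^1=K\oplus A$ is $A$ with an identity adjoined. On bimodules $K$ acts centrally. For $C\leqsd A_1\times\dots\times A_n$ let $I_{ij}$ be the ideal of $A_j$ that corresponds to $\lambda_{ij}$.

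Fix a $K$-algebra $U$ with identity that is flat over $K$ and left and right Noetherian, and for which $U\otimes_KU^{\mathrm{op}}$ is left Noetherian. Examples are $K$ and the polynomial rings $K[t_1,\dots,t_r]$. Call a $K$-algebra $D$ \emph{$U$-finite} if some unital $K$-algebra homomorphism $U\to D^1$ makes $D^1$ finitely generated as a left and as a right $U$-module. Every finitely generated commutative algebra is $U$-finite for a polynomial ring $U$.

\begin{thm}\label{thm:K}
Let $C\leqsd A_1\times\dots\times A_n$ be a subdirect product of $K$-algebras. Assume for all $i\neq j$ that $A_j/I_{ij}$ is $U$-finite, and that $I_{ij}$ is finitely generated both as a left and as a right ideal of $A_j$. Then $C$ is finitely generated (finitely presented) if and only if all of $A_1,\dots,A_n$ are finitely generated (finitely presented).
\end{thm}

The case $U=K$ contains \ref{MR3}. Indeed, $\pi_{ij}(C)$ has finite co-rank precisely when $A_j/I_{ij}$ is a finitely generated $K$-module \cite[Lemma 6.5]{MR}. If moreover $A_j$ is finitely generated, then $I_{ij}$ is finitely generated even as a $K$-algebra \cite[Theorem 1.5]{MR2}.

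Our hypothesis on one-sided ideals is modelled on the finitely generated kernel in the 1-2-3 Theorem for groups~\cite{BBMS,BHMS}.

\begin{lem}\label{lem:tor}
Let $I_1,\dots,I_r$ be ideals of $A$ that are finitely generated on each side and have $U$-finite quotients. Let $I\supseteq I_1\cdots I_r$ be an ideal of $A$, and put $D:=A/I$.
\begin{enumerate}
\item $I$ is finitely generated as a left and as a right ideal.
\item Finitely generated $D^1$-bimodules are Noetherian.
\item If $E=K\langle X\rangle$ is a free unital algebra with $X$ finite that maps onto $A^1$, then $\Tor_2^E(D^1,D^1)$ is a Noetherian $E$-bimodule.
\end{enumerate}
\end{lem}

\begin{proof}
Products of the $I_i$ are finitely generated on each side. In the chain $A^1\supseteq I_1\supseteq I_1I_2\supseteq\dots\supseteq I_1\cdots I_r$, the $i$-th factor is a finitely generated right $A^1/I_i$-module, and hence a finitely generated right $U$-module. The chain $A^1\supseteq I_r\supseteq I_{r-1}I_r\supseteq\cdots$ has the corresponding property on the left. So $A^1/I_1\cdots I_r$ is left and right Noetherian, which gives (a).

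Map both chains to $D^1$. Let $M$ be a factor of the image of the second chain and $M'$ a factor of the image of the first. They are $A^1$-bimodules, with $M$ finitely generated over $U$ on the left and $M'$ on the right. These actions of $U$ factor through quotients of $A^1$. So for bimodules whose left action comes from $M$ and whose right action comes from $M'$, being Noetherian over $U$ implies being Noetherian over $A^1$.

Resolve $M$ and $M'$ by finitely generated free $U$-modules. Both resolutions are flat over $K$, so their tensor product computes $\Tor^K_i(M,M')$. Hence each $\Tor^K_i(M,M')$ is a Noetherian $U$-bimodule. Since $D^1\otimes_KD^1$ has a finite filtration by quotients of the bimodules $M\otimes_KM'$, we obtain (b).

For (c), the long exact sequences for $\Tor$ reduce the claim to $\Tor_2^E(M,M')$. There is the standard exact sequence of $(E,U)$-bimodules
\[ 0\to(E\otimes_KM')^{X}\to E\otimes_KM'\to M'\to0. \]
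As $E$ is free over $K$, we have $\Tor_i^E(M,E\otimes_KM')\cong\Tor_i^K(M,M')$. So we get an exact sequence of $U$-bimodules
\[ \Tor_2^K(M,M')\to\Tor_2^E(M,M')\to\Tor_1^K(M,M')^{X}, \]
whose outer terms are Noetherian.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:K}]
We use induction on $n$, the case $n=1$ being trivial. Put $A:=A_n$, $B:=\pi_{[n-1]}(C)$, $I:=\{a\in A:(0,\dots,0,a)\in C\}$ and $D:=A/I$. Multiplying elements of $\ker\pi_1,\dots,\ker\pi_{n-1}$ shows that $I_{1n}\cdots I_{n-1,n}\subseteq I$. So Lemma~\ref{lem:tor} applies. In particular $I$ is a finitely generated ideal, and the assertion on finite generation follows by induction from Lemma~\ref{lem:two}.

If $C$ is finitely presented, then so is $B\cong C/(0\times I)$. By induction $A_1,\dots,A_{n-1}$ are finitely presented, and by symmetry so is $A_n$.

Conversely let all $A_i$ be finitely presented. Then so is $B$, by induction. Map a free $K$-algebra $F$ over a finite set $X$ onto $C$, and put $E:=F^1$. The kernels $R_A$ and $R_B$ of the induced maps onto $A$ and $B$ are finitely generated ideals. Put
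\[ R:=R_A\cap R_B,\qquad S:=R_A+R_B,\qquad T:=R_AR_B+R_BR_A. \]
Then $F/R\cong C$ and $E/S\cong D^1$, and the image of $R_B$ in $A$ is $I$. The following two claims show that $R$ is a finitely generated ideal.

\emph{Claim 1: $T$ lies in a finitely generated ideal $R_0\subseteq R$.} Let $Z$ be a finite set that generates the ideal $R_A$. Let $Y$ be a finite set that generates the ideal $R_B$ and whose image in $A$ generates $I$ on each side. For $x\in X$ and $y\in Y$, choose $\ell$ in the left ideal $EY$ and $\ell'$ in the right ideal $YE$ with $yx-\ell\in R$ and $xy-\ell'\in R$.

Let $R_0$ be generated by these differences and all products $yz,zy$ with $y\in Y$, $z\in Z$. Modulo $R_0$ we have $EYE=EY=YE$. Hence, modulo $R_0$, we get $R_BR_A=EYZE=0$ and $R_AR_B=EZYE=0$.

\emph{Claim 2: $W:=R/T$ is a Noetherian $E$-bimodule.} Let $W_0:=(R\cap(R_B^2+T))/T$. Since $R_B^2+T=SR_B+R_BS$, the quotient $W/W_0$ embeds into $R_B/(SR_B+R_BS)$. This is a finitely generated $D^1$-bimodule, so it is Noetherian by Lemma~\ref{lem:tor}(b).

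For $W_0$, let $\nu\colon S\otimes_ES\to S$ be multiplication. Define
\[ \mu\colon S\otimes_ES\to(R_B^2+T)/T,\qquad (a+b)\otimes(a'+b')\mapsto bb'+T, \]
where $a,a'\in R_A$ and $b,b'\in R_B$. This is a well-defined surjection of bimodules, because $RR_B+R_BR\subseteq T$. Since $\mu$ and $\nu$ agree modulo $R_A$, we have $W_0=\mu(\nu^{-1}(R_A))$.

Let $V$ be the sum of the images of $R_A\otimes_ES$ and $S\otimes_ER_A$ in $S\otimes_ES$. Then $\mu(V)=0$ and $\nu(V)=R_AS+SR_A$. So $W_0$ is a quotient of the middle term of the exact sequence
\[ \ker\nu\to\nu^{-1}(R_A)/V\to R_A/(R_AS+SR_A). \]
The right hand term is Noetherian by Lemma~\ref{lem:tor}(b). From $0\to S\to E\to D^1\to0$ we get
\[ \ker\nu\cong\Tor_1^E(D^1,S)\cong\Tor_2^E(D^1,D^1), \]
which is Noetherian by Lemma~\ref{lem:tor}(c). Hence $W_0$ and $W$ are Noetherian.
\end{proof}

We close by showing that the theorem goes beyond finite co-rank, and that finite generation as two-sided ideals would not be enough.

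\begin{exa}
Let $G$ be a finitely presented group with a finitely generated normal subgroup $N$ such that $G/N\cong\Z$. The kernel of $K[G]\to K[\Z]$ is generated on each side by the elements $g-1$, where $g$ runs over generators of $N$. So the algebra of all tuples in $K[G]^n$ whose entries have the same image in $K[\Z]$ is finitely presented. For $K\neq0$ its projections onto pairs have infinite co-rank.
\end{exa}

\begin{exa}
Let $K$ be a field, let $A$ be free over $x,y$, and let $C$ be the fiber product of two copies of $A$ over the commutative algebra $A/(y)$. Then $C$ is generated by $\bar x:=(x,x)$, $y_1:=(y,0)$ and $y_2:=(0,y)$. The monomials that do not involve both $y_1$ and $y_2$ form a basis, and all other monomials vanish. So the ideal of relations is generated by the monomials $y_1\bar x^iy_2$ and $y_2\bar x^iy_1$ for $i\geq0$. None of them is a subword of another, and hence $C$ is not finitely presented.
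\end{exa}

\begin{prob}
Characterise the finitely presented fiber products of two finitely presented $K$-algebras over a commutative quotient.
\end{prob}

\end{document}
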